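\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{open1}{Open Question 1}
\newtheorem*{open2}{Open Question 2}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectra of sums of weighted composition operators]{Spectra of sums of weighted composition operators induced by automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

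\begin{abstract}
We determine the spectrum, on $H^2(\D)$ and $A^2_\alpha(\D)$, of every finite sum of weighted composition operators with bounded analytic weights whose symbols generate a discrete or an abelian group of automorphisms. It is the spectrum of the direct sum of the difference operators induced on the orbits, and the resolvent norms agree. For discrete groups we also find the essential spectrum and show that a Fredholm sum of index zero is invertible. Among non-elementary groups, the formula for the spectrum holds exactly for the discrete ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\D$ be the unit disk. We write $\cH_1=H^2(\D)$ for the Hardy space and $\cH_s=A^2_{s-2}(\D)$, $s>1$, for the weighted Bergman space with norm
$$\|f\|_s^2=\int_\D|f|^2d\mu_s,\qquad d\mu_s=\frac{s-1}{\pi}(1-|z|^2)^{s-2}dA.$$
The reproducing kernel of $\cH_s$ is $(1-\overline wz)^{-s}$, and $\|f\|_s$ increases to the Hardy norm $\|f\|_1$ as $s$ decreases to $1$.

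For an automorphism $g$ of $\D$ put $C_gf=f\circ g$. Our subject is the operator
\begin{equation}\label{T}
T=\sum_{g\in F}\psi_gC_g,
\end{equation}
where $F$ is a finite set of automorphisms and $\psi_g\in H^\infty(\D)$. To find its spectrum is to decide when the functional equation $\sum_g\psi_g\cdot f\circ g-\lambda f=u$ is uniquely solvable in $\cH_s$.

The case of one term goes back to Kamowitz \cite{Kam}, who worked on the disk algebra. On Hardy and Bergman spaces it was treated by Gunatillake \cite{Gun}, Hyv\"arinen et al.\ \cite{Hyv}, and Gao and Zhou \cite{GZ}, under continuity assumptions on the weight when the symbol has infinite order. The two questions closing \cite{GZ} ask what happens without these assumptions. For elliptic symbols this was studied by Kitover and Orhon \cite{KO} and by Dong, Gao and Zhou \cite{DGZ}.

\subsection{Main Results}
Let $G$ be the group generated by $F$, with product $gh=g\circ h$ and identity $e$. For $h\in G$ choose an analytic function $j_h$ with $|j_h|=|h'|^{s/2}$, taking $j_e=1$. The \emph{orbit operator} of $T$ at $z\in\D$ acts on $\ell^2(G)$ by
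\begin{equation}\label{Tz}
(T_z\xi)(h)=\sum_{g\in F}t_{g,h}(z)\xi(gh),\qquad t_{g,h}=(\psi_g\circ h)\frac{j_h}{j_{gh}}.
\end{equation}
Conjugation by a diagonal unitary turns its coefficients into
\begin{equation}\label{real}
\psi_g(h(z))\,|g'(h(z))|^{-s/2}.
\end{equation}
Put $\nu(T)=\sup_{z\in\D}\|T_z^{-1}\|$, with $\nu(T)=\infty$ if some $T_z$ is not invertible. We are interested in the formula
\begin{equation}\label{main}
\sigma(T)=\{\lambda:\nu(T-\lambda)=\infty\}=\sigma\Big(\bigoplus_{z\in\D}T_z\Big).
\end{equation}

Two earlier results come closest to it.

$\bullet$ On $L^2$ spaces, for topologically free actions of amenable groups, invertibility is decided by the orbit operators. This is the trajectory method of Antonevich and Lebedev \cite{An,AL}, from which we take definition (\ref{Tz}). It relies on cutting functions off, which is impossible in $\cH_s$.

$\bullet$ For a non-elementary discrete group and integer $s$, Jury \cite{Ju} identified the $C^*$-algebra generated by the $C_g$, modulo compact operators, with $C(\partial\D)\rtimes G$. This describes the essential spectrum of $T$ for weights in the disk algebra, but not its spectrum.

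We prove the following on every $\cH_s$, $s\geqslant1$, for arbitrary weights in $H^\infty(\D)$.

$\bullet$ If $G$ is discrete, then (\ref{main}) holds and $\|(T-\lambda)^{-1}\|=\nu(T-\lambda)$. Moreover, $T$ is Fredholm exactly when its orbit operators are invertible at the boundary in the sense of Section 3. Its index is then at most $0$, and equals $0$ only if $T$ is invertible. This is Theorem \ref{discrete}, the principal result.

$\bullet$ If $G$ is abelian, then (\ref{main}) and the equality of norms hold as well (Theorem \ref{abelian}). The case of one term, Corollary \ref{one}, covers both questions of \cite{GZ}.

$\bullet$ A non-elementary group satisfies (\ref{main}) for all sums with symbols in it if and only if it is discrete (Theorem \ref{dense}).

The spectra in \cite{GZ} are found by adding reproducing kernels along an orbit, which in the hyperbolic and parabolic cases is an interpolating sequence. An orbit of a discrete group may instead be a set of uniqueness for $\cH_s$. We therefore proceed in two stages. Kernels are used only at the boundary, and the interior is then reached by an index argument on $\D/G$.

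\subsection{Preliminaries}
The operators $U_hf=j_h\cdot f\circ h$ are unitary on $\cH_s$, and
\begin{equation}\label{UT}
U_hT=\sum_{g\in F}t_{g,h}U_{gh}.
\end{equation}
By (\ref{real}), $M=\sum_g\sup_h\|t_{g,h}\|_\infty$ is finite. So $z\mapsto T_z$ is analytic and $\|T_z\|\leqslant M$. In the form (\ref{real}), $T_z$ is also norm continuous in $s$, uniformly in $z$.

There are unimodular constants $\theta(h,\gamma)$ with $U_\gamma U_h=\theta(h,\gamma)U_{h\gamma}$. Define unitaries on $\ell^2(G)$ by $(R_\gamma\xi)(h)=\theta(h,\gamma)\xi(h\gamma)$. Direct computation gives
\begin{equation}\label{cov}
\theta(gh,\gamma)\,t_{g,h}\circ\gamma=\theta(h,\gamma)\,t_{g,h\gamma},\qquad T_{\gamma(z)}=R_\gamma T_zR_\gamma^{-1}.
\end{equation}
Conjugating $T$ by the unitary of an automorphism $\phi$ replaces $G$ by $\phi^{-1}G\phi$ and $T_z$ by $T_{\phi(z)}$. We write $b_z(w)=(w-z)/(1-\overline zw)$.

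\begin{lemma}\label{quot}
Suppose an invertible operator $S$ commutes with an operator $B$. Then the operators induced by $S$ on the closure of the range of $B$, and on the quotient by this subspace, have inverses of norm at most $\|S^{-1}\|$.
\end{lemma}

\begin{proof}
Both $S$ and $S^{-1}$ commute with $B$, so both preserve the subspace.
\end{proof}

For almost every $\zeta\in\partial\D$ all the $t_{g,h}$ have radial limits, so $T_{r\zeta}$ converges strongly to an operator $T_\zeta$ as $r\to1$.

\begin{lemma}\label{max}
Suppose $\nu(T)<\infty$ and, for almost every $\zeta$, $\|\xi\|\leqslant C\|T_\zeta\xi\|$ for all $\xi$. Then $\nu(T)\leqslant C$.
\end{lemma}

\begin{proof}
The bounded analytic function $\Phi(z)=T_z^{-1}\xi$ has radial limits in norm almost everywhere and is their Poisson integral. These limits satisfy $T_\zeta\Phi(\zeta)=\xi$, so $\|\Phi(\zeta)\|\leqslant C\|\xi\|$.
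\end{proof}

\section{Abelian Groups}

Let $G$ be abelian. Its nontrivial elements have the same fixed points. So a conformal map $w$ of $\D$ onto a domain $\Pi$ turns $G$ into a group of rotations of the disk, or of real translations of the upper half-plane or of the strip $\{0<\im w<\pi\}$. We transfer $\cH_s$ to a space $\cH$ on $\Pi$ by writing $f=(w')^{s/2}\,\tilde f\circ w$. For a suitable choice of $j_g$, the operator $U_g$ becomes $C_g$. Then
$$T=\sum_{g\in F}a_gC_g,\qquad a_g\in H^\infty(\Pi),\qquad t_{g,h}=a_g\circ h.$$

Let $e_x=w^x$ on the disk and $e_x=e^{ixw}$ otherwise. By the Parseval and Paley--Wiener theorems (see \cite{DGM}), $\cH$ consists of the functions $f=\int_\Xi\hat f(x)e_x\,dx$ with
\begin{equation}\label{PW}
\|f\|_\cH^2=\int_\Xi|\hat f(x)|^2\omega(x)\,dx<\infty,
\end{equation}
where, up to a constant factor,

$\bullet$ on the disk, $\Xi=\{0,1,\dots\}$ with counting measure and $\omega(x)=x!/\Gamma(x+s)$;

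$\bullet$ on the half-plane, $\Xi=(0,\infty)$ and $\omega(x)=x^{1-s}$;

$\bullet$ on the strip, $\Xi=\mathbb R$ and $\omega(x)=\int_0^\pi e^{-2xy}\sin^{s-2}y\,dy$ for $s>1$, while $\omega(x)=1+e^{-2\pi x}$ for $s=1$.

We denote by $H^2(\Pi)$ the space obtained for $s=1$.

\subsection{Twisted Operators}
For $\chi$ in the compact character group $\widehat G$, put $T^\chi=\sum_g\chi(g)a_gC_g$.

\begin{lemma}\label{twist}
Suppose $T$ is invertible on $\cH$ and $\kappa=\|T^{-1}\|$. Then every $T^\chi$ is invertible on $H^2(\Pi)$, with inverse of norm at most $\kappa$.
\end{lemma}

\begin{proof}
For $t\in\Xi$ define $\chi_t$ by $e_t\circ g=\chi_t(g)e_t$, and write $T^t=T^{\chi_t}$. Then $T(e_tf)=e_tT^tf$.

On the disk and the strip let $\cN=\cH$. On the half-plane let $\cN$ be given by (\ref{PW}) with the weight $(1+x)^{1-s}$. Both $\cH$ and $H^2(\Pi)$ embed continuously and densely in $\cN$, and $\|e_tf\|_\cH$ is an equivalent norm on $\cN$ for each $t\in\Xi$. In particular $T^\chi$ is bounded on all three spaces and norm continuous in $\chi$.

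We claim that each $T^t$ is invertible on $\cN$. On the strip, $e_t$ is an invertible multiplier. On the disk, $Te_t\cH\subset e_t\cH$, and the two subspaces have the same finite codimension, so they are equal. On the half-plane, $\|e_tf\|_\cH\leqslant\kappa\|e_tT^tf\|_\cH$ shows that each $T^t$ is bounded below on $\cN$. For small $t$ it is invertible on $\cH$, so it has dense range in $\cN$. Continuity of the semi-Fredholm index gives the claim for all $t>0$.

Fix $t\in\Xi$. Choose integers $n_k\to\infty$ with $\chi_{n_k}\to1$, and put $t_k=t+n_k$. Let $f\in H^2(\Pi)$ have $\hat f$ of bounded support. Then $u_k=(T^{t_k})^{-1}f$ converges in $\cN$ to $u=(T^t)^{-1}f$. Since $T(e_{t_k}u_k)=e_{t_k}f$,
$$\int|\hat u_k(x)|^2\frac{\omega(x+t_k)}{\omega(t_k)}dx\leqslant\kappa^2\int|\hat f(x)|^2\frac{\omega(x+t_k)}{\omega(t_k)}dx.$$
The quotient tends to $1$ uniformly on bounded sets, so $\int|\hat u|^2\leqslant\kappa^2\int|\hat f|^2$ by Fatou's lemma. On the strip we also use $t_k=t-n_k$, which gives the same inequality with the weight $e^{-2\pi x}$. In every case $\|u\|\leqslant\kappa\|f\|$ in $H^2(\Pi)$. Such $f$ are dense, so the lemma holds for $\chi_t$.

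The closure of $\{\chi_t:t\in\Xi\}$ is a closed subsemigroup of a compact group, hence a subgroup. It separates the points of $G$, so it is $\widehat G$. The lemma follows by continuity.
\end{proof}

\subsection{The Spectrum}

\begin{theorem}\label{abelian}
Suppose $G$ is abelian and $s\geqslant1$. Then $T$ is invertible on $\cH_s$ if and only if $\nu(T)<\infty$, and in that case $\|T^{-1}\|=\nu(T)$. In particular (\ref{main}) holds.
\end{theorem}

\begin{proof}
Let $Y$ be $\cH$ or $H^2(\Pi)$. Let $\bT$ be pointwise multiplication by $T_z$ on $\ell^2(G,Y)$, that is, $(\bT f)_h=\sum_g(a_g\circ h)f_{gh}$. The map
$$f\mapsto f^\chi=\sum_h\overline{\chi(h)}C_h^{-1}f_h$$
is unitary onto $L^2(\widehat G,Y)$, and $(\bT f)^\chi=T^\chi f^\chi$. Hence $\|\bT^{-1}\|=\sup_\chi\|(T^\chi)^{-1}\|$, where either side may be infinite.

If $\nu(T)<\infty$, take $Y=\cH$. Multiplication by the bounded analytic function $T_z^{-1}$ inverts $\bT$, so $\|T^{-1}\|\leqslant\nu(T)$.

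If $T$ is invertible, take $Y=H^2(\Pi)$. Then $\|\bT^{-1}\|\leqslant\|T^{-1}\|$ by Lemma \ref{twist}. Now $\bT$ commutes with multiplication by the Blaschke factor at $z$, and induces $T_z$ on the quotient by its range. Lemma \ref{quot} gives $\nu(T)\leqslant\|T^{-1}\|$.
\end{proof}

\begin{corollary}\label{one}
Let $\varphi$ be an automorphism of infinite order with iterates $\varphi_n$, and let $\psi\in H^\infty(\D)$. Put $v_n=|\varphi_n'|^{-s/2}\prod_{k=0}^{n-1}|\psi\circ\varphi_k|$. Then the spectrum of $\psi C_\varphi$ on $\cH_s$ is $\{\lambda:r_-\leqslant|\lambda|\leqslant r_+\}$, where
$$r_-=\lim_{n\to\infty}(\inf_\D v_n)^{1/n},\qquad r_+=\lim_{n\to\infty}(\sup_\D v_n)^{1/n}.$$
\end{corollary}

\begin{proof}
Each $T_z$ is a bilateral weighted shift, and the weights of $T_z^n$ have moduli $v_n(\varphi_k(z))$. So $r_-$ and $r_+$ are the least and greatest moduli in the spectrum of $\bigoplus T_z$. Conjugation by $\operatorname{diag}(\beta^k)$, $|\beta|=1$, multiplies $T_z$ by $\beta$, so the spectrum is rotation invariant.

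Suppose it misses a circle of radius between $r_-$ and $r_+$. The Riesz projections $P_z$ of $T_z$ for this circle commute with every $\operatorname{diag}(\beta^k)$, so they are diagonal with entries $0$ and $1$. By continuity they do not depend on $z$, and by (\ref{cov}) all entries are equal. This is impossible, since there is spectrum on both sides of the circle.
\end{proof}

\section{Discrete Groups at the Boundary}

In this section and the next, $G$ is discrete. It is finitely generated, so the following standard facts apply \cite{Be}.

The stabilizer of $\zeta\in\partial\D$ is trivial or has a hyperbolic or parabolic generator $\gamma$. We can choose $\gamma$ and a conformal map $w=w_\zeta$ on $\D$ with $w\circ\gamma=w+1$. In the hyperbolic case $w$ maps onto a strip $\{0<\im w<a\}$. Since translation lengths in $G$ are bounded below, $a\leqslant a_0$ with $a_0$ independent of $\zeta$. In the parabolic case $w$ maps onto the upper half-plane. The horodisks $\{\im w_\zeta>1\}$ at the parabolic fixed points are disjoint and are permuted by $G$. We put
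$$\Omega=\D\setminus\bigcup_{\zeta\text{ parabolic}}\{\im w_\zeta>2\},\qquad K_r=\{z:|z|\leqslant r\}.$$

Let $Jf(z)=(U_hf(z))_{h\in G}$, and let $D$ be a Dirichlet fundamental domain. For $s>1$, (\ref{UT}) and a change of variables give
\begin{equation}\label{J}
J(Tf)(z)=T_zJf(z),\qquad\int_\D|f|^2d\mu_s=\int_D\|Jf\|^2d\mu_s.
\end{equation}
For $s>1$ and $\Lambda\subset\D$, we write $\|f\|_\Lambda$ for the norm in $L^2(\Lambda,\mu_s)$.

\subsection{Limit Operators}
Let $\Lambda$ be $\D$ or $\Omega$. We say that $T$ is \emph{invertible at the boundary over} $\Lambda$ if there are $c>0$ and $r<1$ such that
\begin{equation}\label{ell}
\|T_z\xi\|\geqslant c\|\xi\|\quad\text{and}\quad\|T_z^*\xi\|\geqslant c\|\xi\|
\end{equation}
whenever $z\in\Lambda$ and $\xi$ is supported in $\{h:|h(z)|>r\}$. We omit ``over $\Lambda$'' when $\Lambda=\D$. Splitting $Jf(z)$ into its part on this set and the rest, and integrating over $D\cap\Lambda$, we get from (\ref{ell}), for $s>1$,
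\begin{equation}\label{apriori}
c\|f\|_\Lambda\leqslant\|Tf\|_\Lambda+(M+c)\|f\|_{K_r}.
\end{equation}

Suppose $z_n\in\Lambda$, $z_n\to\zeta\in\partial\D$, and all the sequences $t_{g,h}(z_n)$ converge. The operator $L$ of the form (\ref{Tz}) with the limiting coefficients is called a \emph{limit operator over} $\Lambda$. The next lemma is a usual localization argument for such operators; compare \cite{SW}.

\begin{lemma}\label{loc}
If every limit operator $L$ over $\Lambda$ is invertible with $\|L^{-1}\|\leqslant C$, then $T$ is invertible at the boundary over $\Lambda$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $M\epsilon\leqslant1/(4C)$. Countable linear groups have property A \cite{GHW}. This provides a finite set $B\subset G$ and nonnegative unit vectors $v_h\in\ell^2(G)$, supported in $Bh$, with $\|v_{gh}-v_h\|\leqslant\epsilon$ for $g\in F$ and $h\in G$. Put $\phi_x(h)=v_h(x)$. Then $\sum_x\phi_x^2=1$ and, for $S=T_z$ or $T_z^*$,
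\begin{equation}\label{comm}
\Big(\sum_x\|S(\phi_x\xi)-\phi_xS\xi\|^2\Big)^{1/2}\leqslant M\epsilon\|\xi\|.
\end{equation}

There is $r<1$ such that $\|S\xi\|\geqslant\|\xi\|/(2C)$ whenever $z\in\Lambda$, $|z|>r$ and $\xi$ is supported in the finite set $B^{-1}B$. Otherwise a diagonal argument produces a limit operator violating the hypothesis. By (\ref{cov}), the same bound holds if $\xi$ is supported in $B^{-1}Bh$ and $|h(z)|>r$.

Now let $\xi$ be supported in $\{h:|h(z)|>r\}$. If $h$ is in the support of $\phi_x\xi$, then this support lies in $B^{-1}Bh$. So the bound applies to every $\phi_x\xi$. Summing squares and using (\ref{comm}) gives (\ref{ell}) with $c=1/(4C)$.
\end{proof}

\subsection{Hyperbolic \& Parabolic Fixed Points}
At parabolic fixed points we need an auxiliary space. For $s>1$ let $\cH^\Omega$ be the completion of $\cH_s$ in the norm $\|\cdot\|_\Omega$. The $U_h$ are unitary on it, and $\psi\in H^\infty(\D)$ acts on it with norm at most $\|\psi\|_\infty$.

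\begin{lemma}\label{cut}
The elements of $\cH^\Omega$ are analytic functions on $\D$, point evaluations are bounded, and restriction to $L^2(K_r,\mu_s)$ is compact for each $r<1$.
\end{lemma}

\begin{proof}
In the coordinate $w_\zeta=x+iy$ of a parabolic point, $|f|^2d\mu_s$ is a constant multiple of $|\tilde f|^2y^{s-2}dxdy$. By (\ref{PW}), $I(y)=\int|\tilde f(x+iy)|^2dx$ decreases. The band $1<y\leqslant2$ lies in $\Omega$, so $I(y)\leqslant C\|f\|_\Omega^2$ for $y\geqslant2$. A compact set meets only finitely many of the horodisks. Hence $\|f\|_{K_r}\leqslant C_r\|f\|_\Omega$ for all $r<1$. The mean value inequality and Montel's theorem finish the proof.
\end{proof}

\begin{lemma}\label{key}
Let $\cM$ be $\cH_s$ with $s\geqslant1$, or $\cH^\Omega$. Suppose $T$ is Fredholm on $\cM$, and let $\kappa$ be the norm of its inverse in the Calkin algebra. Let $L$ be a limit operator along $z_n\to\zeta$.

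\textup{(a)} If $\zeta$ has trivial stabilizer, then $L$ is invertible and $\|L^{-1}\|\leqslant\kappa$.

\textup{(b)} Otherwise $L$ is invertible and $\|L^{-1}\|\leqslant\kappa/\delta$, where $\delta>0$ depends only on $G$ and $s$, provided that $z_n\in\Omega$ in the case $\cM=\cH_s$, $s>1$.
\end{lemma}

\begin{proof}
\emph{Step 1: local spaces.} Fix a free ultrafilter on $\mathbb N$ and take all limits along it. Let $\bH$ be the Hilbert space of bounded sequences in $\cM$, with inner product $\lim\langle f_n,g_n\rangle$, modulo null sequences. Operators on $\cM$ act on $\bH$ termwise. So does each bounded sequence in $H^\infty(\D)$, which we call a multiplier. The subspace $\bH^0$ of weakly null sequences carries a $*$-representation of the Calkin algebra. Thus $T$ has an inverse of norm at most $\kappa$ on $\bH^0$.

Multiplication by $z$ is a cyclic subnormal operator $Z$ on $\cM$, so $Z^*Z-ZZ^*$ is compact by the Berger--Shaw theorem \cite{BS}. Hence $Z$ is normal on $\bH^0$. For $\eta\in\partial\D$ let $\bH_\eta$ be the kernel of $Z-\eta$ in $\bH$, and $P_\eta$ the projection onto it. This space is invariant under multipliers. It lies in $\bH^0$, because $Z$ has no eigenvalue on $\cM$. So the $\bH_\eta$ are mutually orthogonal, and by Fuglede's theorem they reduce multiplication by each $\psi\in H^\infty(\D)$.

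The function $(h(z)-h(\eta))/(z-\eta)$ is invertible in $H^\infty(\D)$, so $U_h\bH_{h(\eta)}=\bH_\eta$. It follows that
$$\mathbf K=\bigoplus_{\eta\in G\zeta}\bH_\eta$$
reduces $T$, and $T$ has an inverse of norm at most $\kappa$ on $\mathbf K$. To $f\in\mathbf K$ attach the family $f_h=P_\zeta U_hf=U_hP_{h(\zeta)}f$, $h\in G$. By (\ref{UT}), $T$ acts on these families as
$$(\bT f)_h=\sum_{g\in F}t_{g,h}f_{gh}.$$
In case (a) this identifies $\mathbf K$ with $\ell^2(G,\bH_\zeta)$. We then put $\bN=\bH_\zeta$ and $\delta=1$, and go to Step 4.

\emph{Step 2: a subspace.} In case (b) let $\gamma$ and $w$ be as above and $q=e^{2\pi iw}$. We choose a closed subspace $\bN\subset\bH_\zeta$, invariant under multipliers and $U_\gamma^{\pm1}$, such that
\begin{equation}\label{delta}
\delta\|f\|\leqslant\|e^{itw}f\|\leqslant\|f\|\qquad(f\in\bN,\ 0\leqslant t\leqslant2\pi).
\end{equation}
If $\gamma$ is hyperbolic, take $\bN=\bH_\zeta$ and $\delta=e^{-2\pi a_0}$. If $\gamma$ is parabolic and $\cM$ is $\cH_1$ or $\cH^\Omega$, take $\bN=\bH_\zeta$ and $\delta=e^{-4\pi}$. If $\gamma$ is parabolic and $\cM=\cH_s$ with $s>1$, take $\bN=\overline{q\bH_\zeta}$ and $\delta=2^{(1-s)/2}$. In this last case (\ref{delta}) follows from (\ref{PW}), since $x+2\pi+t\leqslant2(x+2\pi)$.

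\emph{Step 3: removing the stabilizer.} We show that $\bT$ has an inverse of norm at most $\kappa/\delta$ on $\ell^2(G,\bN)$. Define $\bS$ on families by
$$(\bS f)_{h\gamma}=\overline{\theta(h,\gamma)}\,U_\gamma f_h.$$
It commutes with $\bT$ by (\ref{cov}). The set
$$A=\{h\in G:0\leqslant\re w(h^{-1}(0))<1\}$$
contains exactly one element of each coset $h\langle\gamma\rangle$. For $|\chi|=1$ let $\bN[\chi]$ be the space of $\bN$-valued families with $\bS f=\chi f$ and $\sum_{h\in A}\|f_h\|^2<\infty$. Restriction identifies it with $\ell^2(A,\bN)$. Let $\bT[\chi]$ be the operator that $\bT$ induces there. If $h\in A$ and $gh=h'\gamma^k$ with $h'\in A$ and $k=k(g,h)$, then for $f\in\bN[\chi]$
\begin{equation}\label{floq}
f_{gh}=\beta_{g,h}\,\chi^{-k}U_\gamma^kf_{h'},
\end{equation}
where $\beta_{g,h}$ is unimodular and independent of $\chi$.

Step 1 identifies $\mathbf K$ with $\bH_\zeta[1]$. Multiplication by $q$ acts on this space and commutes with $\bT$. By Lemma \ref{quot}, $\|\bT[1]^{-1}\|\leqslant\kappa$ for either choice of $\bN$. Multiplication by $e^{itw}$ maps $\bN[e^{-it}]$ into $\bN[1]$ and commutes with $\bT$. So by (\ref{delta}) every $\bT[\chi]$ is bounded below by $\delta/\kappa$.

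If $\gamma$ is hyperbolic, $e^{itw}$ is an invertible multiplier, so every $\bT[\chi]$ is invertible. If $\gamma$ is parabolic, $\im w$ is bounded on the orbit of $0$. The points $h^{-1}(0)$ and $(gh)^{-1}(0)$ are at bounded hyperbolic distance for $g\in F$, so their images under $w$ are at bounded Euclidean distance. Hence $k(g,h)$ is bounded, and $\bT[\chi]$ is norm continuous in $\chi$ by (\ref{floq}). These operators are bounded below and one is invertible, so all are invertible.

Finally, $\bS$ is a bilateral shift on $\ell^2(G,\bN)$ with wandering subspace $\ell^2(A,\bN)$. The Fourier transform $f\mapsto\sum_k\chi^{-k}\bS^kf$ turns $\bT$ into the direct integral of the $\bT[\chi]$ over the circle. Thus $\bT$ and $\bT^*$ are bounded below by $\delta/\kappa$.

\emph{Step 4: evaluation.} The multiplier $b=(b_{z_n})$ commutes with $\bT$ on $\ell^2(G,\bN)$. For $t\in H^\infty(\D)$ we have $t-t(z_n)=b_{z_n}t_n$ with $\|t_n\|_\infty\leqslant2\|t\|_\infty$. So $\bT$ induces $L\otimes I$ on $\ell^2(G)\otimes(\bN/\overline{b\bN})$. By Lemma \ref{quot}, it only remains to show that $\overline{b\bN}\ne\bN$.

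Let $\mathbf k$ be the sequence of normalized reproducing kernels of $\cM$ at the $z_n$. The norms of the kernels are at least $(1-|z_n|^2)^{-s/2}$ and polynomials are dense, so $\mathbf k\in\bH^0$. Since $(Z-\zeta)^*\mathbf k=0$, normality gives $\mathbf k\in\bH_\zeta$. Also $\mathbf k\perp b\bH$. This settles the case $\bN=\bH_\zeta$. In the remaining case $q\mathbf k\in\bN$ and
$$|\langle q\mathbf k,\mathbf k\rangle|=\lim|q(z_n)|\geqslant e^{-4\pi},$$
because $z_n\in\Omega$. So $q\mathbf k\notin\overline{b\bN}$.
\end{proof}

\begin{proposition}\label{nec}
If $T$ is Fredholm on $\cH_s$, $s\geqslant1$, then $T$ is invertible at the boundary.
\end{proposition}

\begin{proof}
For $s=1$ apply Lemmas \ref{key} and \ref{loc}. For $s>1$ they show that $T$ is invertible at the boundary over $\Omega$. By (\ref{apriori}) and Lemma \ref{cut}, $T$ then has finite-dimensional kernel and closed range on $\cH^\Omega$. This range contains $T\cH_s$, which has finite codimension in a dense subspace. So $T$ is Fredholm on $\cH^\Omega$. Now apply the two lemmas again, with $\cM=\cH^\Omega$ and $\Lambda=\D$.
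\end{proof}

\section{Discrete Groups in the Interior}

In the first three subsections, $s>1$ and $T$ is invertible at the boundary, with constants $c$ and $r$. The set $\{h:|h(z)|\leqslant r\}$ is finite, so each $T_z$ is Fredholm.

\subsection{Indices of the Orbit Operators}
Put $\rho_\gamma(z)=j_\gamma(z)^{-1}R_\gamma$, so that
$$(\rho_\gamma(z)\xi)(h)=\frac{j_h(\gamma(z))}{j_{h\gamma}(z)}\xi(h\gamma).$$
The maps $(z,\xi)\mapsto(\gamma(z),\rho_\gamma(z)\xi)$ define an action of $G$ on the holomorphic bundle $E=\D\times\ell^2(G)$. It preserves the metric $(1-|z|^2)^s\|\xi\|^2$ and commutes with the endomorphism $(T_z)$. The equivariant sections of $E$ are exactly the functions $Ju$, where $u$ is the coordinate at $e$.

A locally square integrable section with analytic coordinates is analytic. So by (\ref{J}), $J$ identifies $\cH_s$ with the equivariant analytic sections that are square integrable over $D$ with respect to $\mu_s$. We need the following classical estimate.

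\begin{lemma}\label{dbar}
Let $\alpha$ be a smooth equivariant $E$-valued $(0,1)$-form with compact support modulo $G$. Then $\alpha=\overline\partial\Psi$ for a smooth equivariant section $\Psi$ with $\int_D\|\Psi\|^2d\mu_s<\infty$.
\end{lemma}

\begin{proof}
Let $v\,d\overline z$ be the coordinate of $\alpha$ at $e$. By equivariance, $v_1=(1-|z|^2)v\in L^2(\mu_s)$. For an integer $N>s$ put
$$u(z)=\frac1\pi\int_\D\frac{(1-|x|^2)^{N-1}}{(z-x)(1-z\overline x)^N}v_1(x)\,dA(x).$$
Where $|b_z(x)|\geqslant1/2$, the kernel is at most $2(1-|x|^2)^{N-1}|1-z\overline x|^{-N-1}$ in modulus. This kernel is bounded on $L^2(\mu_s)$ because $0<s-1<2N$ \cite[Theorem 1.9]{HKZ}. Where $|b_z(x)|<1/2$, the quantities $1-|z|$, $1-|x|$ and $|1-z\overline x|$ are comparable, and the kernel has bounded integrals in each variable. So $u\in L^2(\mu_s)$, and $\partial u/\partial\overline z=v$.

The section $\Psi=Ju$ solves $\overline\partial\Psi=\alpha$ in each coordinate. Locally it differs from a smooth Cauchy transform by an analytic section, so it is smooth.
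\end{proof}

Suppose $\D/G$ is compact. By Selberg's lemma, $G$ has a torsion-free normal subgroup $G_0$ of finite index. Then $X=\D/G_0$ is a compact Riemann surface of genus at least $2$, and $G$-bundles on $\D$ descend to $X$. The use of its Euler characteristic below was suggested by the Gysin sequence of Emerson and Meyer \cite{EM}. The operator $B_z$ in the proof is a form of Kasparov's dual Dirac element.

\begin{lemma}\label{zero}
Let $p\in\D$, and let $\sigma$ generate its stabilizer, with $\sigma'(p)=\varepsilon=e^{2\pi i/n}$, $n\geqslant1$. Then $T_p$ has index zero on each of the spaces $E_k=\ker(\rho_\sigma(p)-\varepsilon^k)$, $0\leqslant k<n$, whose orthogonal sum is $\ell^2(G)$.
\end{lemma}

\begin{proof}
Let $B_z$ be the diagonal operator with entries $b_z(h^{-1}(0))$. It is norm continuous in $z$. It is Fredholm, since the moduli of its entries tend to $1$. For fixed $g$, the points $h^{-1}(0)$ and $(gh)^{-1}(0)$ stay at constant hyperbolic distance, so their Euclidean distance tends to $0$ as $h\to\infty$. Hence $B_zT_z-T_zB_z$ is compact. From $b_{\gamma(z)}\circ\gamma=(\gamma'(z)/|\gamma'(z)|)b_z$ we get
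\begin{equation}\label{B}
B_{\gamma(z)}\rho_\gamma(z)=\frac{\gamma'(z)}{|\gamma'(z)|}\rho_\gamma(z)B_z.
\end{equation}

The integer $m=\ind T_z$ does not depend on $z$, and we claim that $m=0$. If $\D/G$ is not compact, some $z$ lies outside $GK_r$, and there $T_z$ is invertible by (\ref{ell}).

Suppose $\D/G$ is compact. A continuous Fredholm morphism of Hilbert bundles over $X$ has an index class in $K^0(X)$. This class is additive under composition and unchanged by compact perturbations \cite[Appendix]{At}. Let $\iota$ be the class of $(T_z)$; its rank is $m$. By (\ref{B}), $B$ is a Fredholm morphism $E\to E\otimes\tau$, where $\tau$ is the tangent line bundle of $X$. The morphisms $BT$ and $(T\otimes1)B$ differ by a compact one, so $\iota=\iota\cdot[\tau]$. Taking first Chern classes gives $m\deg\tau=0$. Since $\deg\tau\ne0$, the claim follows.

By (\ref{B}), $B_p$ restricts to Fredholm operators $E_k\to E_{k-1}$, with $k$ taken modulo $n$. They intertwine the restrictions of $T_p$ up to compact operators. So these $n$ restrictions have the same index, and the indices add up to $m=0$.
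\end{proof}

\subsection{Non-compact Quotients}

\begin{proposition}\label{open}
Suppose $\D/G$ is not compact. Then $T$ is injective and Fredholm on $\cH_s$. If $\ind T=0$, then $\nu(T)<\infty$.
\end{proposition}

\begin{proof}
On the nonempty set $\D\setminus GK_r$ we have $\|T_z^{-1}\|\leqslant1/c$. By the analytic Fredholm theorem \cite[Section XI.8]{GGK}, $T_z^{-1}$ is meromorphic on $\D$, with principal parts of finite rank. In particular $T$ is injective, by (\ref{J}).

For $f\in\cH_s$, finitely many linear conditions ensure that $T_z^{-1}Jf(z)$ has no pole in $K_r$. This equivariant section is then analytic on $\D$. It is square integrable over $K_r$ and over $D\setminus GK_r$, hence over $D$. So it equals $Ju$ with $u\in\cH_s$ and $Tu=f$. Thus $T$ is Fredholm.

If $T_z^{-1}$ has no pole, then $\nu(T)<\infty$ by (\ref{cov}) and compactness of $K_r$. So let $p$ be a pole. We show that $T$ is not surjective.

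After a conjugation, $p=0$. In the notation of Lemma \ref{zero}, $\sigma(z)=\varepsilon z$ and $\rho_\sigma$ is constant. Let $P_k$ be the projection onto $E_k$, and put
$$\Delta(z)=\sum_{k=0}^{n-1}z^kP_k,\qquad\widehat T(z)=\Delta(z)^{-1}T_z\Delta(z).$$
Then $\Delta(\varepsilon z)=\rho_\sigma\Delta(z)$, so $\widehat T(\varepsilon z)=\widehat T(z)$. Any pole of $\widehat T$ at $0$ has order less than $n$. Therefore $\widehat T(z)=\widehat T(0)+O(z^n)$.

The blocks of $\widehat T(z)$ are $z^{l-k}P_kT_zP_l$. So $\widehat T(0)$ is block triangular, with diagonal blocks $T_0|E_k$. These have index zero by Lemma \ref{zero}, and so does $\widehat T(0)$. If $\widehat T(0)$ were invertible, its block on the invariant subspace $E_{n-1}$ would be injective, hence invertible. Passing to the quotient and repeating, we would find $T_0$ invertible. So there is $\xi\ne0$ with $\widehat T(0)\xi=0$.

The section $z^{-n}\Delta(z)\xi$ is equivariant under $\sigma$ and has a pole at $0$, whereas its image under $T_z$ is analytic. Multiply it by a smooth radial cutoff of small support, equal to $1$ near $0$, and extend it to a $G$-equivariant section $\Phi_0$. Off the orbit of $0$, $\overline\partial\Phi_0$ agrees with a form $\alpha$ as in Lemma \ref{dbar}. Let $\Psi$ be the corresponding solution.

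Then $\Phi=\Phi_0-\Psi$ is meromorphic, with a pole at $0$. The section $T_z\Phi(z)$ is analytic, equivariant and square integrable over $D$, so it is $Jf$ for some $f\in\cH_s$. If $f=Tu$ with $u\in\cH_s$, then $\Phi=Ju$ wherever $T_z$ is invertible. This is impossible, since $Ju$ has no pole.
\end{proof}

\subsection{Compact Quotients}
Here we do not know in advance that $T_z$ is invertible at even one point.

\begin{proposition}\label{closed}
Suppose $\D/G$ is compact. Then $T$ is Fredholm on $\cH_s$ and $\ind T\leqslant0$. If $\ind T=0$, then $\nu(T)<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to finite rank.} For integers $m,N\geqslant0$ consider the analytic section
$$A_{m,N}(z)=\big(j_h(z)h(z)^mh'(z)^N\big)_{h\in G}.$$
It satisfies $\gamma'(z)^NA_{m,N}(\gamma(z))=\rho_\gamma(z)A_{m,N}(z)$. So it is an equivariant map from the $N$-th power of the tangent bundle into $E$.

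For fixed $z$ these vectors span a dense subspace of $\ell^2(G)$. Indeed, the points $(h(z),h'(z))$ are distinct, and $h'(z)\to0$ as $h\to\infty$. Given $h_0$, choose a polynomial $\phi$ in two variables that is $1$ at the point of $h_0$ and vanishes at the finitely many other points with $|h'(z)|\geqslant|h_0'(z)|$. The vectors
$$\big(j_h(z)\,\phi(h(z),h'(z))\,(h'(z)/h_0'(z))^N\big)_h$$
lie in the span, and converge to a nonzero vector supported at $h_0$.

Each $T_z$ is Fredholm, surjectivity is an open condition, and $\D/G$ is compact. So finitely many of these maps give a holomorphic $G$-bundle $W$ of finite rank and an equivariant map $A:W\to E$ such that $(T_z,A_z)$ is surjective for every $z$. The kernels form a holomorphic $G$-bundle $V$ of finite rank:
\begin{equation}\label{ses}
0\to V\to E\oplus W\xrightarrow{(T,A)}E\to0.
\end{equation}
Let $P:V\to W$ be the projection. At each $p\in\D$ the sequence
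$$0\to\ker T_p\to V_p\xrightarrow{P}W_p\to\operatorname{coker}T_p\to0$$
is exact. By Lemma \ref{zero}, $V_p$ and $W_p$ are therefore isomorphic representations of the stabilizer of $p$. In particular $V$ and $W$ have equal rank.

\emph{Step 2: the index.} Let $H^0$ and $H^1$ denote the kernel and cokernel of $\overline\partial$, acting from smooth $G$-equivariant sections to smooth $G$-equivariant $(0,1)$-forms. Then $H^0(E)=\cH_s$, and $H^1(E)=0$ by Lemma \ref{dbar}. The right inverse of $(T,A)$ of least norm, for invariant metrics, is smooth and equivariant. So (\ref{ses}) gives an exact sequence
$$0\to H^0(V)\to\cH_s\oplus H^0(W)\xrightarrow{(T,A)}\cH_s\to H^1(V)\to H^1(W)\to0.$$
The groups of $V$ and $W$ are the $G/G_0$-invariant parts of their Dolbeault groups on $X$, so they have finite dimension. Hence $T$ is Fredholm, and
$$\ind T=\mathcal X(V)-\mathcal X(W),\qquad\mathcal X=\dim H^0-\dim H^1.$$

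Now $\mathcal X(V)$ is the average over $G/G_0$ of the holomorphic Lefschetz numbers of $V$ on $X$. By the Atiyah--Bott formula \cite{AB}, the Lefschetz number of a nontrivial element depends on the bundle only through the traces of that element on the fibers over its fixed points. These traces agree for $V$ and $W$. For the identity we use the Riemann--Roch theorem and the equality of ranks. With degrees taken on $X$, this gives
\begin{equation}\label{RR}
[G:G_0]\,\ind T=\deg V-\deg W.
\end{equation}

\emph{Step 3: the sign.} The kernel and image of $P$, defined where its rank is maximal, extend to holomorphic subbundles $\cK\subset V$ and $W'\subset W$. The bundles $\cK$ and $\cQ=W/W'$ have the same rank $k$. Let $n_0\geqslant0$ be the number of zeros on $X$ of the determinant of $P:V/\cK\to W'$. Then
\begin{equation}\label{deg}
\deg V-\deg W=\deg\cK-\deg\cQ-n_0.
\end{equation}

We claim that $\deg\cK<\deg\cQ$ if $k>0$. Since $\cK_z\subset\ker T_z$, the bundle $\cK$ embeds in $E$. The surjection $E\oplus W\to W\to\cQ$ vanishes on $V$, so by (\ref{ses}) it induces a holomorphic surjection $E\to\cQ$. Thus $\mathcal L=\det\cK\otimes\det\cQ^*$ is a holomorphic line subbundle of $\bigwedge^kE\otimes\bigwedge^kE^*$.

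On the latter bundle the scalar factors $j_\gamma(z)$ cancel, and $G$ acts by constant unitaries. So the Hilbert norm defines a metric on $\mathcal L$ over $X$. In terms of local holomorphic frames $v$, the curvature formula for the degree reads
$$\deg\cK-\deg\cQ=\deg\mathcal L=-\frac1\pi\int_X\frac{\|v\|^2\|v'\|^2-|\langle v',v\rangle|^2}{\|v\|^4}\,dA\leqslant0.$$
If equality holds, then $v'$ is everywhere proportional to $v$. So $\mathcal L_z$, and with it $\cK_z$, is independent of $z\in\D$. Then $\cK_z$ is a nonzero finite-dimensional subspace invariant under all the unitaries $R_\gamma$. This is impossible, because $G$ is infinite and $R_\gamma\to0$ weakly as $\gamma\to\infty$. The claim follows.

By (\ref{RR}) and (\ref{deg}), $\ind T\leqslant0$, and equality forces $k=n_0=0$. Then $P$ is an isomorphism, so every $T_z$ is invertible. Compactness and (\ref{cov}) give $\nu(T)<\infty$.
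\end{proof}

\subsection{Hardy Space}
We reach $H^2(\D)$ by keeping the weights $\psi_g$ fixed and letting $s$ decrease to $1$. We write $\nu_s(T)$ to show the dependence on $s$.

\begin{proposition}\label{hardy}
Suppose $T$ is invertible at the boundary for $s=1$. Then $T$ is Fredholm on $\cH_1$ and $\ind T\leqslant0$. If $\ind T=0$, then $\nu_1(T)<\infty$.
\end{proposition}

\begin{proof}
By (\ref{real}), condition (\ref{ell}) holds with $c/2$ in place of $c$ for all $s$ near $1$. In (\ref{apriori}) we have
$$\|f\|_{K_r}^2\leqslant\mu_s(K_r)(1-r^2)^{-s}\|f\|_s^2,$$
and $\mu_s(K_r)\to0$ as $s\to1$. So there is $s_0>1$ such that
\begin{equation}\label{low}
\|f\|_s\leqslant(4/c)\|Tf\|_s\qquad(f\in\cH_s,\ 1<s<s_0).
\end{equation}
For these $s$, $T$ is Fredholm on $\cH_s$ by Propositions \ref{open} and \ref{closed}.

Its index $-k$ does not depend on $s$. Indeed, for $\re\beta>0$ the map $D_\beta z^n=(n+1)^\beta z^n$ is an isomorphism of $\cH_1$ onto $\cH_{1+2\re\beta}$. The operators $D_\beta^{-1}TD_\beta$ are locally bounded in $\beta$ and have analytic matrix entries, so they are norm continuous.

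By (\ref{low}), $T$ is injective on $\cH_1$. Since $\cH_1$ is dense in $\cH_s$, the codimension of $T\cH_1$ in $\cH_1$ is at least $k$. Conversely, let $Y\subset\cH_1$ have dimension $k+1$. For each $s$ there is $f_s\in Y$ with $\|f_s\|_1=1$ and $f_s=Tu_s$, where $\|u_s\|_s\leqslant4/c$. Along some sequence $s\to1$ we have $f_s\to f\ne0$ and $u_s\to u$ locally uniformly. Then $\|u\|_{s'}\leqslant4/c$ for every $s'>1$, so $u\in\cH_1$, and $Tu=f$. Thus $T\cH_1$ meets every such $Y$ nontrivially, and $T$ is Fredholm on $\cH_1$ with index $-k\leqslant0$.

If $k=0$, then $\nu_s(T)<\infty$ for $1<s<s_0$ by the same two propositions. Condition (\ref{ell}), applied to finitely supported vectors, shows that the operators $T_\zeta$ are bounded below by $c/2$. So $\nu_s(T)\leqslant2/c$ by Lemma \ref{max}. Letting $s\to1$ gives $\nu_1(T)\leqslant2/c$.
\end{proof}

\subsection{The Spectra}

\begin{theorem}\label{discrete}
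Let $T$ be as in (\ref{T}) and act on $\cH_s$, $s\geqslant1$. Suppose its symbols generate a discrete group.

\textup{(a)} $T$ is Fredholm if and only if it is invertible at the boundary. In that case $\ind T\leqslant0$.

\textup{(b)} The following are equivalent: $T$ is invertible; $T$ is Fredholm of index zero; $\nu(T)<\infty$. In that case $\|T^{-1}\|=\nu(T)$.

In particular, $\sigma(T)$ is given by (\ref{main}).
\end{theorem}

\begin{proof}
Propositions \ref{nec}, \ref{open}, \ref{closed} and \ref{hardy} prove (a), and show that index zero implies $\nu(T)<\infty$.

Suppose $\nu(T)<\infty$. If $s>1$, then by (\ref{J}) the formula $Ju(z)=T_z^{-1}Jf(z)$ gives the unique solution of $Tu=f$, and $\|u\|_s\leqslant\nu_s(T)\|f\|_s$. For the Hardy space, (\ref{real}) shows that $\nu_s(T)\to\nu_1(T)$ as $s\to1$. Given $f\in\cH_1$, the solution $u\in\cH_s$ exists for $s$ near $1$, and by uniqueness it does not depend on $s$. In the limit, $\|u\|_1\leqslant\nu_1(T)\|f\|_1$. In both cases $T$ is invertible and $\|T^{-1}\|\leqslant\nu(T)$.

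Only countably many boundary points have a nontrivial stabilizer. So Lemma \ref{key}(a) gives $\|T_\zeta^{-1}\|\leqslant\|T^{-1}\|$ almost everywhere, and Lemma \ref{max} gives $\nu(T)\leqslant\|T^{-1}\|$.
\end{proof}

\begin{corollary}
Suppose $G$ is discrete.

\textup{(a)} The spectrum of $T$ equals its Weyl spectrum. In particular, its boundary lies in the essential spectrum.

\textup{(b)} For $s>1$, $T$ has the same spectrum and resolvent norms on $\cH_s$ as on $L^2(\D,\mu_s)$.

\textup{(c)} The spectrum of $\sum\chi(g)\psi_gC_g$ is the same for all unitary characters $\chi$ of $G$. If $F$ generates $G$ freely, then $\sigma(T)$ is rotation invariant.

\textup{(d)} If $\D/G$ is compact and the $\psi_g$ are constants, then $\sigma(T)$ is the spectrum of the single convolution operator $\xi(h)\mapsto\sum_g\psi_g\xi(gh)$ on the space $\ell^2(G)$ with weight $(1-|h(0)|^2)^s$.
\end{corollary}

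\begin{proof}
Part (a) follows from Theorem \ref{discrete}(b) and continuity of the index. By (\ref{J}), $T$ on $L^2(\D,\mu_s)$ is the direct integral over $D$ of the norm continuous family $T_z$, which gives (b). Twisting by $\chi$ conjugates each $T_z$ by $\operatorname{diag}(\chi(h))$, which gives (c). In (d), division by $j_h(z)$ turns $T_z$ into the convolution operator with weight $|h'(z)|^s$. This weight is comparable to $(1-|h(0)|^2)^s$, uniformly for $z$ in the compact set $\overline D$.
\end{proof}

\section{Dense Groups}

\subsection{Failure of the Formula}
A group of automorphisms is \emph{elementary} if it has a finite orbit in $\overline\D$. A non-elementary group is either discrete or dense in $\operatorname{Aut}(\D)$. The use of free generators near the identity in the next proof goes back to Carri\`ere and Ghys \cite{CG}.

\begin{theorem}\label{dense}
Let $G_1$ be a non-elementary group of automorphisms and $s\geqslant1$. Then (\ref{main}) holds on $\cH_s$ for every sum with symbols in $G_1$ if and only if $G_1$ is discrete.
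\end{theorem}

\begin{proof}
The discrete case is Theorem \ref{discrete}. A dense subgroup of a connected semisimple Lie group contains a dense free subgroup \cite[Theorem 1.1]{BG}. Two non-commuting elements of a free group are free generators of the subgroup they generate. So if $G_1$ is dense, it contains a free pair $a,b$ so close to the identity that we can take $j_a(0),j_b(0)>\sqrt3/2$.

The operator $T=U_a+U_a^{-1}+U_b+U_b^{-1}$ is a self-adjoint sum of the form (\ref{T}), and
$$\langle T1,1\rangle=2j_a(0)+2j_b(0)>2\sqrt3.$$
So $\sigma(T)$ contains a number greater than $2\sqrt3$. On the other hand, the moduli of the entries of $T_z$ form the adjacency matrix of the $4$-regular tree, whose norm is $2\sqrt3$ \cite{Ke}. Hence $\|\bigoplus T_z\|\leqslant2\sqrt3$, and (\ref{main}) fails.
\end{proof}

\section{Further questions}

Theorems \ref{abelian}, \ref{discrete} and \ref{dense} decide the validity of (\ref{main}) for every group except the elementary groups that are neither abelian nor discrete. One of these is generated by $w\mapsto2w$ and $w\mapsto w+1$ on the half-plane.

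\begin{open1}
Does (\ref{main}) hold for every group that is not dense in $\operatorname{Aut}(\D)$?
\end{open1}

The proofs of Theorem \ref{abelian} and Lemma \ref{key} use Plancherel's theorem, which confines them to Hilbert spaces.

\begin{open2}
Does (\ref{main}) hold for discrete groups on $H^p(\D)$ and $A^p_\alpha(\D)$, with the orbit operators acting on $\ell^p(G)$ and $s/p$ in place of $s/2$?
\end{open2}

\end{document}
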